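\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{NW}{Theorem (Ni--Wang)}
\newtheorem*{main}{Theorem A}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tT}{\widetilde T}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\title[Fibered Dehn fillings are sparse]
{A short homological proof that\\ fibered Dehn fillings are sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni and Wang proved that the Dehn filling slopes of a knot exterior that yield
surface bundles over the circle have only finitely many accumulation points.
We give a proof of about one page that uses only the first homology of one
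abelian cover. It shows that, for any compact orientable $3$-manifold bounded
by a torus, these slopes lie within distance one of a finite set of slopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented $3$-manifold whose boundary is a
torus $T$. Homology has integer coefficients unless otherwise indicated.
A \emph{slope} is a primitive class in $H_1(T)$ up to sign; we choose a sign
when convenient. The \emph{distance} between two slopes is
$\Delta(\alpha,\beta)=|\alpha\cdot\beta|$. By Poincar\'e duality, the kernel
of $H_1(T;\Q)\to H_1(M;\Q)$ is one-dimensional \cite[Lemma~3.5]{Ha}. We write
$\lambda$ for the slope that spans it.

Call a slope $\alpha$ \emph{fibered} if the Dehn filling $M(\alpha)$ is a
surface bundle over $S^1$. A set of slopes is \emph{sparse} if it has only
finitely many accumulation points in $\mathbb P(H_1(T;\R))\cong\R\mathbb P^1$.

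\subsection*{Previous results}
The following is the main theorem of \cite{NW}.

\begin{NW}
If $M$ is irreducible and $T$ is incompressible, then the set of fibered
slopes is sparse.
\end{NW}

Their proof, the only one I know of, starts from the geometric decomposition
of $M$. It has two cases, according to whether the piece containing $T$ is
Seifert fibered or hyperbolic. The hyperbolic case uses the hyperbolic Dehn
filling theorem, the fibered faces of the Thurston norm \cite{Th}, the results
of Gabai and Lackenby on the norm under Dehn filling \cite{Ga,La}, and Ni's
theorem on surgeries in product manifolds \cite{Ni}. Using the Gordon--Luecke
theorem \cite{GL}, Ni and Wang then extend the result to the exterior of any
knot in a closed orientable $3$-manifold \cite[Corollary~1.2]{NW}.

An earlier related result is due to Leininger, Minsky, Souto and Taylor
\cite[Theorem~1.5]{LMST}. For a hyperbolic manifold, they showed that in a
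sufficiently long fibered filling each core curve can be made either
transverse to the fibers or contained in a fiber.

\subsection*{What is new}
We give an elementary proof of the following statement, which contains both
Theorem~1.1 and Corollary~1.2 of \cite{NW}.

\begin{main}
Let $M$ be any compact connected oriented $3$-manifold whose boundary is a
torus. There is a finite set $R$ of slopes such that every fibered slope
$\alpha\neq\lambda$ satisfies $\Delta(\alpha,\beta)\le 1$ for some
$\beta\in R$. In particular, the set of fibered slopes is sparse.
\end{main}

The proof uses none of the theorems listed under previous results, and it has
no geometric cases. Besides covering spaces, it needs two textbook facts.
First, two $1$-cycles on the boundary of an oriented $3$-manifold that both
bound in the manifold have intersection number zero. Second, Laurent
polynomial rings over $\Z$ are Noetherian.

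The main contribution is the proof, though the statement is also slightly
sharper than that of \cite{NW}. The distance-one bound follows from
\cite[Proposition~3.6]{NW} when the boundary piece is hyperbolic, whereas the
Seifert case is treated there by bounding the distance to the Seifert fiber.
That proposition also contains geometric information about the core of the
filling, which is not part of the main theorem and which we do not recover.

\subsection*{Sources of the ideas}
Lemma~\ref{lem:monic} below is a variant of the classical argument that the
Alexander polynomial of a fibered manifold is monic; compare \cite{Mi}.
Button \cite{Bu} used that obstruction to show that particular Dehn fillings
do not fiber. The kernel $K$ defined below is an integral version of the one
that defines the slope invariant of Degtyarev, Florens and Lecuona \cite{DFL},
which generalizes the $\eta$-function of Kojima and Yamasaki \cite{KY}. The
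observation that a fibration of $M(\alpha)$ vanishes on $H_1(T)$ when
$\alpha\ne\lambda$ also appears in \cite[Proposition~2.8]{NW}. No result of
these papers is assumed.

\section{The proof}

Let $H$ be the quotient of $H_1(M)/\operatorname{im}H_1(T)$ by its torsion
subgroup. It is a free abelian group of finite rank, which we write
multiplicatively. Let $\tM\to M$ be the corresponding cover, with deck group
$H$. This cover does not depend on any slope.

Since $\pi_1(T)$ maps trivially to $H$, the torus $T$ lifts homeomorphically
to a torus $\tT$, and $\partial\tM$ is the disjoint union of the translates
$h\tT$, $h\in H$. Identify $H_1(\tT)$ with $H_1(T)$. Then every
$x\in H_1(\partial\tM)$ is uniquely a finite sum
\[
x=\sum_{h\in H}h\,x_h,\qquad x_h\in H_1(T),
\]
and the intersection form of $\partial\tM$ is
$x\cdot y=\sum_h x_h\cdot y_h$. We call the $x_h$ the \emph{coefficients} of
$x$, and $\{h: x_h\ne0\}$ its \emph{support}. Define the $\Z[H]$-module
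\[
K=\ker\bigl(i_*\colon H_1(\partial\tM)\to H_1(\tM)\bigr),
\]
where $i$ is the inclusion.

By an \emph{order} on $H$ we mean a translation-invariant total order. Given
an order and $x\neq0$, let $\tp(x)$ and $\bt(x)$ be the coefficients of $x$ at
the greatest and the least element of its support. They are nonzero classes in
$H_1(T)$, and they do not change when $x$ is translated by an element of $H$.

\begin{lemma}\label{lem:parallel}
For every order on $H$ and all nonzero $x,y\in K$, we have
$\bt(x)\cdot\tp(y)=0$.
\end{lemma}

\begin{proof}
Translate $y$ so that the greatest element of its support is the least element
of the support of $x$. The two supports then share only this element, so
$x\cdot y=\bt(x)\cdot\tp(y)$. On the other hand, $x=\partial\xi$ for some
$\xi\in H_2(\tM,\partial\tM)$, and hence
$x\cdot y=\pm\,\xi\cdot i_*(y)=0$. (All chains are finite, so the
noncompactness of $\tM$ plays no role.)
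\end{proof}

\begin{lemma}\label{lem:monic}
If $\alpha\neq\lambda$ is a fibered slope, then there are an order on $H$ and
a nonzero $y\in K$ such that $|\alpha\cdot\tp(y)|\le1$.
\end{lemma}

\begin{proof}
Choose a fibration of $N=M(\alpha)$ over $S^1$. After lifting it to a finite
cover of $S^1$, we may assume that the fiber $F$ is connected. The induced map
$H_1(M)\to H_1(N)\to\Z$ is onto. It kills the linearly independent classes
$\alpha$ and $\lambda$, hence all of $H_1(T)$, so it descends to an
epimorphism $\varphi\colon H\to\Z$. Put $H'=\ker\varphi$ and choose $t\in H$
with $\varphi(t)=1$. Order $H$ lexicographically with respect to a basis
consisting of $t$ followed by a basis of $H'$. Then
$\varphi(g)<\varphi(h)$ implies $g<h$.

Filling each torus $h\tT$ along $h\alpha$ extends $\tM\to M$ to an $H$-cover
$\tN\to N$. The quotient $\tN/H'$ is the infinite cyclic cover $F\times\R$ of
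$N$. So $\tN$ deformation retracts to the preimage $\tF$ of $F\times\{0\}$,
which is an $H'$-cover of a compact surface. The cellular chain groups of
$\tF$ are finitely generated over the Noetherian ring $\Z[H']$. Therefore
$H_1(\tN)\cong H_1(\tF)$ is a Noetherian $\Z[H']$-module.

Choose $\kappa\in H_1(T)=H_1(\tT)$ with $\alpha\cdot\kappa=1$. The
$\Z[H']$-submodules of $H_1(\tN)$ generated by
$\kappa,t\kappa,\dots,t^n\kappa$ form an ascending chain, which must
stabilize. Hence $P\kappa=0$ in $H_1(\tN)$ for some
\[
P=t^n+c_{n-1}t^{n-1}+\dots+c_0,\qquad c_j\in\Z[H'].
\]
Write $P=\sum_h P_h\,h$ with $P_h\in\Z$. By the choice of the order,
\begin{equation}\label{eq:monic}
P_{t^n}=1\qquad\text{and}\qquad P_h=0\ \text{ for all } h>t^n.
\end{equation}

The space $\tN$ is obtained from $\tM$ by attaching $2$-cells along the curves
$h\alpha$, and then $3$-cells. So the kernel of $H_1(\tM)\to H_1(\tN)$ is
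generated by the classes $h\alpha$, and there is $Q\in\Z[H]$ with
\[
y:=P\kappa+Q\alpha\in K.
\]
The coefficients of $y$ satisfy $\alpha\cdot y_h=P_h$. By \eqref{eq:monic} we
have $y_{t^n}\ne0$. Thus $y\neq0$, and the greatest element $g$ of its support
satisfies $g\ge t^n$. By \eqref{eq:monic} again,
$\alpha\cdot\tp(y)=P_g\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $K=0$, then by Lemma~\ref{lem:monic} there is no fibered slope other than
$\lambda$. Otherwise, fix one nonzero $x\in K$. Each nonzero coefficient of
$x$ is a multiple of a unique slope. Let $R$ be the finite set of these
slopes.

Let $\alpha\neq\lambda$ be fibered, and take the order and the element $y$
given by Lemma~\ref{lem:monic}. Whatever the order is, $\bt(x)$ is a nonzero
multiple of some $\beta\in R$. By Lemma~\ref{lem:parallel},
$\beta\cdot\tp(y)=0$. Since $\beta$ is primitive, $\tp(y)=m\beta$ for a
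nonzero integer $m$. Therefore
\[
\Delta(\alpha,\beta)\le|m|\,|\alpha\cdot\beta|=|\alpha\cdot\tp(y)|\le1 .
\]

Finally, if $\beta,\beta'$ is a basis of $H_1(T)$, the slopes at distance at
most one from $\beta$ are $\beta$ and $\beta'+k\beta$, $k\in\Z$. The latter
converge to $\beta$ in $\mathbb P(H_1(T;\R))$ as $|k|\to\infty$. So every
accumulation point of the set of fibered slopes lies in the finite set $R$.
\end{proof}

\section{Two remarks}

\begin{remark}[The distance bound is sharp]
Let $M=\Sigma\times S^1$, where $\Sigma$ is a torus with an open disk removed,
and let $f$ be the slope of the $S^1$ factor. Then $H=H_1(\Sigma)\cong\Z^2$
and $\tM=\widetilde\Sigma\times S^1$, where $\widetilde\Sigma$ is the
universal abelian cover of $\Sigma$. For any $h\ne1$ we may take $x=hf-f$,
which gives $R=\{f\}$. If $\Delta(\alpha,f)=1$, then $M(\alpha)$ is a circle
bundle over a torus, and so fibers over $S^1$. Thus there can be infinitely
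many fibered slopes, and the bound $1$ in Theorem~A cannot be lowered.
\end{remark}

\begin{remark}[Small Betti number]
The rank of $H$ is $b_1(M)-1$. If $b_1(M)=1$, there is no epimorphism
$H\to\Z$, so only $\lambda$ can be fibered. If $b_1(M)=2$, then $H\cong\Z$ has
exactly two orders, so the proof uses only the two end coefficients of $x$.
These are multiples of the same slope, by Lemma~\ref{lem:parallel} with $y=x$.
Hence when $b_1(M)=2$, all fibered slopes other than $\lambda$ lie within
distance one of a \emph{single} slope.
\end{remark}

\begin{thebibliography}{LMST}

\bibitem[Bu]{Bu} J.~O. Button,
\emph{Fibred and virtually fibred hyperbolic $3$-manifolds in the censuses},
Experiment. Math. 14 (2005), 231--255; arXiv:math/0410321.

\bibitem[DFL]{DFL} A.~Degtyarev, V.~Florens and A.~G. Lecuona,
\emph{Slopes and signatures of links},
Fund. Math. 258 (2022), 65--114.

\bibitem[Ga]{Ga} D.~Gabai,
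\emph{Foliations and the topology of $3$-manifolds, II},
J. Differential Geom. 26 (1987), 461--478.

\bibitem[GL]{GL} C.~McA. Gordon and J.~Luecke,
\emph{Knots are determined by their complements},
J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem[Ha]{Ha} A.~Hatcher,
\emph{Notes on basic $3$-manifold topology},
available from the author's web page.

\bibitem[KY]{KY} S.~Kojima and M.~Yamasaki,
\emph{Some new invariants of links},
Invent. Math. 54 (1979), 213--228.

\bibitem[La]{La} M.~Lackenby,
\emph{Dehn surgery on knots in $3$-manifolds},
J. Amer. Math. Soc. 10 (1997), 835--864.

\bibitem[LMST]{LMST} C.~Leininger, Y.~N. Minsky, J.~Souto and S.~J. Taylor,
\emph{Weil--Petersson translation length and manifolds with many fibered
fillings}, Adv. Math. 376 (2021), Paper No.~107457.

\bibitem[Mi]{Mi} J.~Milnor,
\emph{Infinite cyclic coverings},
in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968,
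115--133.

\bibitem[Ni]{Ni} Y.~Ni,
\emph{Dehn surgeries on knots in product manifolds},
J. Topol. 4 (2011), 799--816.

\bibitem[NW]{NW} Y.~Ni and Z.~Wang,
\emph{On the fiberedness of surgery $3$-manifolds},
arXiv:2606.29268 (2026).

\bibitem[Th]{Th} W.~P. Thurston,
\emph{A norm for the homology of $3$-manifolds},
Mem. Amer. Math. Soc. 59 (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
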